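# Virtual MIMO Relaying: The Diversity-Multiplexing Tradeoff of Layered Networks with Many Source-Destination Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diversity-multiplexing tradeoff (DMT) of a layered network in which $K$ sources send independent messages to $K$ destinations across any number of layers of $L$ full-duplex relays. Every node has one antenna, the fading is slow and Rayleigh, and all nodes know the channel. We prove that the optimal DMT is $L(1-\max_k r_k)$ whenever $L\ge 9(K-1)$, and for every $L\ge2$ in the two-pair, two-hop network. This is the cut-set bound. It is also the DMT of the network in which each relay layer is a single $L$-antenna terminal. Separate single-antenna relays therefore mimic a real multi-input multi-output (MIMO) relay along the whole tradeoff, up to sum multiplexing gain $K$. For every $L\ge K$ we achieve $(L-K+1)(1-\max_k r_k)$. The proof uses a deterministic model that remains valid when the channel gains nearly satisfy algebraic relations.

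**Index Terms:** cooperation, diversity-multiplexing tradeoff, interference neutralization, multiple unicast, relay networks, virtual MIMO.

## I. Introduction

An antenna array can protect a stream against fading, and it can carry several streams at once. The DMT of Zheng and Tse [2] describes how much of each benefit is available simultaneously. Cooperative communication [3] seeks the same benefits from terminals that have one antenna each. The basic question is whether such a *virtual* array is as good as a real one.

Yuksel and Erkip [1] posed this question in terms of the DMT of a network with many sources, destinations and relays. They left the general problem open and solved several subcases. In the single-antenna networks they examined, cooperation fell short of MIMO because the multiplexing gain was limited to one. A loss of multiplexing gain is unavoidable when all nodes hear each other [4]. Layered networks escape that bound, so they are the natural place to look for a positive answer. We consider two problems.

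- *Problem 1:* How much diversity can single-antenna relays provide while they keep $K$ streams apart at high rate?
- *Problem 2:* Can they attain the entire DMT of a real MIMO relay?

### A. Related Work

For a single source, or for multicast, full-duplex networks operate within a constant gap of the cut-set bound [5], [6], which determines their DMT. The half-duplex MIMO relay channel is treated in [1], [7]. For independent source-destination pairs there are exact results for the two-user interference channel [8] and, in some regimes, for that channel with one relay [9].

For layered networks with several pairs, to our knowledge only the two end points of the DMT were known. The maximum diversity is the min-cut [10]. At the other end, linear relays can neutralize all interference if $L\ge K(K-1)+1$ [11]. Gou et al. [12] reached sum multiplexing gain two with $K=L=2$. Shomorony and Avestimehr [13] reached $K$ for all $L\ge K$ and almost all constant gains, by *aligned network diagonalization*. This is the work closest to ours.

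A statement about almost all gains gives no diversity, since outage is decided by the exceptional channels. Capacity approximations outside an outage set are known for some single-hop networks [14], [15]. The route used for one source is also closed, because the cut-set bound cannot be approached channel by channel. For example, two-pair networks with missing links can have sum multiplexing gain $3/2$ [16].

We borrow monomial signal spaces from [17], their use with integer coefficients from [18], [19], and the idea of a deterministic model from [5], [14]. Making one hop look like the inverse of another is the idea of [13].

### B. Contributions

Let $\rho$ be the largest of the users' multiplexing gains.

- For *Problem 1*, we achieve diversity $(L-K+1)(1-\rho)$ for all $L\ge K$ and any number of hops (Theorem 1).
- For *Problem 2*, we prove that the optimal DMT is $L(1-\rho)$, the DMT with real MIMO relays, if $L\ge9(K-1)$. For two pairs and two hops this holds for every $L\ge2$ (Theorem 2).
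- We measure how exceptional a channel is by assigning a *depth* to each link. Depths add in the outage exponent, while a user loses only the largest depth among its links. Both theorems rest on this difference.

Section II gives the model and Section III the preliminaries. Section IV builds the deterministic model, and Section V the relaying schemes. Section VI derives the DMT, and Section VII concludes.

## II. General System Model

The network has $J\ge2$ hops. Layer $0$ holds $K$ sources, each of layers $1,\dots,J-1$ holds $L\ge K$ relays, and layer $J$ holds $K$ destinations. A node $u$ in layer $i$ receives
$$Y_u=\sqrt{\mathrm{SNR}}\sum_{u'\in\text{layer }i-1}h_{uu'}X_{u'}+Z_u .$$
Noises and gains are independent $\mathcal{CN}(0,1)$. The gains stay fixed during the communication and are known to all nodes. Relays are full-duplex and strictly causal. Each transmitter has average power at most one for every channel realization. The first and last hops are the *end hops*, and the others are *middle hops*.

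Source $k$ sends an independent message to destination $k$ at the fixed rate $r_k\log\mathrm{SNR}$. We write $\bar r=(r_1,\dots,r_K)$ and assume $0<\rho=\max_kr_k\le1$. Outage occurs when the rate vector lies outside the capacity region of the realized channel. The DMT is
$$d(\bar r)=-\lim_{\mathrm{SNR}\to\infty}\frac{\log\Pr(\text{outage})}{\log\mathrm{SNR}}.$$
Lower and upper bounds on $d$ refer to the lower and upper limits of this exponent. The symbols $\doteq$ and $\dot\le$ compare SNR exponents.

The *co-located network* is obtained by merging each relay layer into one terminal with $L$ antennas.

## III. Preliminaries

### A. The Depth of a Link

Fix an integer $m$ and an order on the links of each hop. The *depth* $b_e$ of link $e$ is the least $b\ge0$ such that, at the realized gains,
$$|\partial f/\partial h_e|^2\le\mathrm{SNR}^{b}\,|f|^2$$
for every integer polynomial $f$ in $h_e$ and the earlier gains of its hop, with degree and coefficients at most $m$ in absolute value.

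A fade $|h_e|^2=\mathrm{SNR}^{-b}$ gives depth at least $b$. Depth also detects a nearly vanishing minor, or any other near relation among the gains. Enlarging the set of links that precede $e$ cannot decrease $b_e$.

A channel is *$(m,\kappa)$-regular* if all $|h_e|\le\log\mathrm{SNR}$ and, for every choice of orders,
$$\sum_e b_e\le\kappa, \tag{1}$$
where the sum is over all links of the network.

**Lemma 1.** For fixed $m$ and $\kappa$, the probability that the channel is not $(m,\kappa)$-regular is $\dot\le\ \mathrm{SNR}^{-\kappa}$.

*Proof.* Condition on the gains preceding $e$. Each $f$ becomes a polynomial in $h_e$. Unless it is identically zero, $|f'/f|$ is at most $m$ divided by the distance from $h_e$ to the nearest root. So $b_e>b$ forces $h_e$ into a bounded number of discs of radius $m\,\mathrm{SNR}^{-b/2}$, an event of probability at most $C_m\mathrm{SNR}^{-b}$.

Hence, for $0<c<1$, the conditional mean of $\mathrm{SNR}^{cb_e}$ is bounded by a constant. By successive conditioning, so is the mean of $\mathrm{SNR}^{c\sum b_e}$. Apply Markov's inequality, take a union bound over the orders, and let $c\to1$. Finally, $\Pr(|h_e|>\log\mathrm{SNR})$ decays faster than any power of SNR. ∎

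### B. Sequences of Channels

Take a sequence of channels whose $m$th member is $(m,\kappa)$-regular at some $\mathrm{SNR}\ge m$. By a diagonal argument, pass to a subsequence along which all depths, for all orders, converge, and
$$v(f)=\lim\frac{-\log|f(h)|^2}{\log\mathrm{SNR}}\in[0,\infty]$$
exists for every polynomial $f$ over $\mathbb Q$ in the gains of one hop. We call the result a *$\kappa$-sequence*. From now on $b_e$ denotes the limiting depth, so (1) still holds.

We have $v(fg)=v(f)+v(g)$ and $v(f+g)\ge\min\{v(f),v(g)\}$, and $v=0$ on nonzero constants. If $f$ involves only $h_e$ and earlier gains, then
$$v(f)\le v(\partial f/\partial h_e)+b_e. \tag{2}$$
In particular $v(h_e)\le b_e$. Repeated differentiation shows that $v(f)<\infty$ for $f\ne0$.

A vector $\bar r\in\mathbb R^K$ is *attainable* along the sequence if, for each $c>0$, the rates $(r_k-c)^+\log\mathrm{SNR}$ eventually lie in the capacity region. The attainable set is closed, is convex by time sharing, and contains every vector dominated by one of its members.

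**Lemma 2.** Let $\Delta>0$. Suppose that $(1-\kappa/\Delta,\dots,1-\kappa/\Delta)$ is attainable along every $\kappa$-sequence, for all $0<\kappa<\Delta$. Then $d(\bar r)\ge\Delta(1-\rho)$.

*Proof.* Let $0<\kappa<\Delta(1-\rho)$. There is an $m$ such that no $(m,\kappa)$-regular channel with $\mathrm{SNR}\ge m$ is in outage. Otherwise we could form a $\kappa$-sequence of channels in outage, although $\rho<1-\kappa/\Delta$. Now apply Lemma 1. ∎

### C. Generic Linear Maps

All vector spaces, dimensions and linear maps below are over $\mathbb Q$. A property is *generic* if it holds outside the zero set of a nonzero polynomial in the parameters. Finitely many generic properties can be met at once.

**Lemma 3.** Let $A,B,V$ be finite-dimensional subspaces of an integral domain containing $\mathbb Q$.

(a) Suppose $\dim A=\dim B$, and a subspace $S$ contains no product $ab$ of nonzero $a\in A$ and $b\in B$. Then, for a generic functional $\lambda$ vanishing on $S$, the pairing $\lambda(ab)$ on $A\times B$ is nondegenerate.

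(b) If $n\dim A\le\dim V$, then for generic $t_1,\dots,t_n\in V$ the map $(a_i)\mapsto\sum_it_ia_i$ is injective on $A^n$.

*Proof.* We use a standard fact (compare [20]). If $T_0$ has maximal rank in a linear space of maps, then every $T$ in the space sends $\ker T_0$ into $\operatorname{im}T_0$. Otherwise $T_0+cT$ would have larger rank for small $c\ne0$. Maximal rank is generic, so in each part one example suffices.

(a) If a pairing of maximal rank had nonzero $a$ and $b$ in its left and right kernels, every admissible functional would vanish on $ab$. This contradicts $ab\notin S$.

(b) Suppose that the sum $W=t_1A+\dots+t_{i-1}A$ is direct, with $i\le n$. Choose $t_i$ to maximize the rank of $a\mapsto t_ia\bmod W$. If $a\neq0$ is in the kernel, then $Va\subseteq W+t_iA$. This gives $\dim V<n\dim A$, a contradiction. ∎

## IV. A Deterministic Model

Fix a $\kappa$-sequence and an order for each hop. Keep $K$ relays in each layer and silence the others. The remaining links keep their relative order, and (2) holds for them with the original depths.

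Consider one hop and regard its $K^2$ gains as indeterminates $z_1,\dots,z_{K^2}$. Adjoin an indeterminate $\pi$, which will stand for a power attenuation $\mathrm{SNR}^{-\varepsilon}$. On $\mathbb A=\mathbb Q[z][\pi,\pi^{-1}]$ define the *level*
$$v\Big(\sum_if_i\pi^i\Big)=\min_i\,\{v(f_i)+i\varepsilon\}.$$
By Gauss's lemma, levels add under multiplication. Level $0$ represents full power and level $1$ the noise floor. For a subspace $V$, let $V^s$ be the subspace of its elements of level at least $s$.

For a finite-dimensional $P\subset\mathbb Q[z]$, put $P_\pi=\bigoplus_{i\in\mathbb Z}\pi^iP$. The subspaces $P^s$ form a flag. So $P$ has an *adapted basis*, in which the level of a combination is the least level of the basis elements that occur. Counting the shifts of each basis element gives, for $s\le t$,
$$\Big|\dim(P_\pi^s/P_\pi^t)-\frac{t-s}{\varepsilon}\dim P\Big|\le\dim P. \tag{3}$$

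A *box* is the span $P$ of all monomials whose exponent in each $z_e$ is less than a given side $D_e$. We write $P^+$ for the box with all sides increased by one.

The next lemma is the main tool. It gives signal spaces that fill a window of levels and that, after multiplication by a gain, overflow the window by at most the depth of that link.

**Lemma 4.** For each $\delta>0$ there is a box $P$ with $\dim P^+\le(1+\delta)\dim P$ such that the following holds for all small $\varepsilon$. There are finite-dimensional subspaces $E[s,t)\subset P_\pi$ and $E^+[s,t)\subset P^+_\pi$, increasing with the interval, such that

1. their nonzero elements have level in $[s,t)$;
2. $z_eE[s,t)\subseteq E^+[s,t+b_e)$;
3. $\dim E[s,t)\ge(t-s-\delta)\dim P/\varepsilon$ whenever $0\le t-s\le1$.

*Proof.* See Appendix A. ∎

We choose parameters in the following order.

- Take $0<\tau<1$, and then $0<\delta<1$ with
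$$\tau(1+\delta)\Big(1+\frac{\delta}{1-\tau}\Big)<1. \tag{4}$$
- Take a box for each hop from Lemma 4.
- For the last hop, take a small $\varepsilon$ such that the finitely many values of $v$ on $P\setminus\{0\}$ lie within $\varepsilon/10$ of $\varepsilon\mathbb Z$. Dirichlet's theorem on simultaneous approximation gives arbitrarily small such $\varepsilon$. Put $N=\dim P/\varepsilon$.
- Define the $\varepsilon$ of each other hop by $\dim P/\varepsilon=N$.

We take $N$ so large that every $\varepsilon$ is at most $\delta$ and is small enough for Lemma 4.

In the *deterministic network*, each transmitter of a hop sends an element of $P_\pi^0$. Each receiver observes the sum of the inputs multiplied by their gains, as a class in the finite-dimensional space
$$\mathcal Y=(P_\pi^+)^0/(P_\pi^+)^\tau .$$

**Lemma 5.** Suppose that a linear scheme uses each hop of the deterministic network $n$ times and delivers a vector in $\mathbb Q^{k_j}$ from source $j$ to destination $j$, for every $j$. Then the vector with entries $r_j=\tau k_j/(nN)$ is attainable.

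*Proof.* See Appendix B. ∎

The last lemma lets us operate the last hop as the transpose of a first hop, in the spirit of uplink-downlink duality.

**Lemma 6.** In the last hop there is a functional $\Lambda$ on $\mathbb A$, vanishing on $\mathbb A^\tau$, such that the functionals $y\mapsto\Lambda(py)$, $p\in P_\pi^0$, form a subspace of codimension at most $6\delta N$ in the dual of $\mathcal Y$.

*Proof.* See Appendix C. ∎

## V. Relaying Schemes

In the first scheme below, each user pays for its deepest link. In the second, one good relay excuses a chosen user from the larger payment, at no cost to the other users.

**Proposition 1.** Keep $K$ relays in each layer, and consider only links between the kept nodes.

(a) Suppose that every link at source $j$ or destination $j$ has depth at most $\ell_j$, and every link of a middle hop has depth at most $\min_j\ell_j$. Then $(1-\ell_1,\dots,1-\ell_K)$ is attainable.

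(b) Let $\gamma\le\beta$. Suppose that in one end hop, the *heavy* hop, all links have depth at most $\beta$ and the links of one relay have depth at most $\gamma$. Suppose that all links of the other hops have depth at most $\gamma$. Then, for any $k$, the vector with $r_k=1-\gamma$ and $r_j=1-\beta$ for $j\ne k$ is attainable.

*Proof.* In (b), number the good relay $1$. If $\beta\ge1$, decode-and-forward along a path through this relay gives $r_k=1-\gamma$, which suffices. So assume $\beta<\tau-2\delta$.

Let $H$ and $G$ be the matrices of the first and last hops. Let $F$ be the product of the matrices of the middle hops, with $F=I$ if $J=2$. Let $\Omega$ be the field of rational functions in $\pi$, a new indeterminate $\xi$, and the gains of all hops except the last. The entries of $(FH)^{-1}$ are algebraically independent over $\mathbb Q(\pi)$. We may therefore embed the ring $\mathbb A$ of the last hop in $\Omega$ by sending $G$ to $(FH)^{-1}$. Then
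$$GFH=I\quad\text{in }\Omega. \tag{5}$$
The field $\Omega$ is used only for computation inside the nodes, and no levels are defined on it.

*1) Signal spaces.* For an end hop, let $A=(a_{lj})$ be the matrix of gains between relay $l$ and the terminal of user $j$. Thus $A=H$ or $A=G^T$. We choose subspaces $X_j\subset P_\pi^0$ and linear maps $\theta_l:\mathcal Y\to\Omega$. For $x\in\prod_jX_j$ define $\tilde x\in\Omega^K$ by
$$(A\tilde x)_l=\theta_l\big((Ax)_l\big),$$
and let $\tilde X_j$ be the range of $\tilde x_j$.

The *plain* choice with parameters $\ell_j$ takes $X_j\subseteq E[0,\tau-\ell_j)$. It lets $\theta_l$ be any linear map that sends the class of each $y\in E^+[0,\tau)$ to $y$. By Lemma 4 this is possible, and $(Ax)_l\in E^+[0,\tau)$. Hence $\tilde x=x$. In (a) we make the plain choice for both end hops, with $\dim X_j=\lfloor(\tau-\ell_j-2\delta)^+N\rfloor$.

For the heavy hop in (b), put $c=v(a_{1k})\le\gamma$ and take
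$$U_j\subseteq E[0,\tau-\beta),\qquad U_*\subseteq E[\tau-\beta+\gamma-c,\ \tau-c),$$
of dimensions $\lfloor(\tau-\beta-2\delta)N\rfloor$ and $\lfloor(\beta-\gamma-\delta)^+N\rfloor$. Set $X_k=U_k\oplus U_*$ and $X_j=U_j$ for $j\ne k$. For $l\ge2$ let $\theta_l$ be plain.

At relay $1$, the spaces $a_{1j}U_j$ lie in $E^+[0,\tau-\beta+\gamma)$, whereas the nonzero elements of $a_{1k}U_*$ have level in $[\tau-\beta+\gamma,\tau)$. These two spaces therefore inject into $\mathcal Y$ with independent images. Let $\theta_1$ send the class of $y\in E^+[0,\tau-\beta+\gamma)$ to $y$, and the class of $a_{1k}u_*$ to $\xi u_*$ for $u_*\in U_*$. If $u_j$ and $u_*$ are the components of $x$, then by linearity
$$\tilde x_j=u_j+\psi_j(u_*),\qquad \psi_j(u_*)=\xi\,(A^{-1})_{j1}\,u_*+\text{terms free of }\xi .$$
Since $(A^{-1})_{j1}\ne0$, the map $\psi_j$ is injective and
$$\tilde X_j=U_j\oplus\psi_j(U_*). \tag{6}$$
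For the other end hop, make the plain choice with $\ell_j=\gamma$ and dimension $\dim U_j+\dim U_*$.

From here on, primes mark the last hop. In both (a) and (b) we have $\dim\tilde X_j=\dim\tilde X_j'$. Let $d_0$ be the largest of these dimensions. We may assume $d_0>0$.

*2) The first relay layer.* Let $V$ be a box in the generators of $\Omega$, with all sides large, and put $n=\lfloor\dim V/d_0\rfloor$. Each hop is used $n$ times. By Lemma 3(b), choose $t_1,\dots,t_n\in V$ such that
$$\alpha(y_1,\dots,y_n)=\sum_it_iy_i$$
is injective on every $\tilde X_j^{\,n}$ and every $(\tilde X_j')^n$.

Source $j$ sends an element of $X_j^n$. Relay $l$ applies $\theta_l$ to each of its $n$ observations and then applies $\alpha$. The first layer now holds the vector $H\alpha(\tilde x)$, one entry per relay.

*3) The middle hops.* We show that each middle hop can multiply the vector held by a layer by its own matrix. The entries of that vector lie in $W=SV$, the span of the products of $V$ with a finite-dimensional $S\subset\Omega$ that does not depend on $V$.

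Let $T=E[0,\tau-b)$ in this hop, where $b=\min_j\ell_j$ in (a) and $b=\gamma$ in (b). Then $\dim T>d_0$. Inputs from $T$ produce outputs in $E^+[0,\tau)$, so the receivers learn these outputs exactly.

Clearing denominators shows that $W$ and $TW$ both have dimension $(1+o(1))\dim V$ as the sides of $V$ grow. By Lemma 3(b), $\lfloor\dim W/\dim T\rfloor$ multiples of $T$ span a subspace of $TW$ of codimension $o(\dim V)$. Each missing dimension is covered by one more multiple of $T$. So $TW$ lies in a sum of $(1+o(1))\dim V/\dim T$ multiples of $T$, which is at most $n$ multiples for large $V$. Dividing by a nonzero element of $T$ gives
$$W\subseteq s_1T+\dots+s_nT,\qquad s_i\in\Omega .$$

Each relay writes its entry linearly as $\sum_is_ip_i$ with $p_i\in T$, and sends $p_i$ in the $i$th use. The next layer recombines its outputs with the same $s_i$. In the end the last relay layer holds $w=FH\alpha(\tilde x)$.

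*4) The last hop.* By Lemma 3(a), choose a functional $\lambda$ on $\Omega$ such that
$$B_j(y,y')=\lambda\big(\alpha(y)\,\alpha(y')\big)$$
is nondegenerate on $\tilde X_j^{\,n}\times(\tilde X'_j)^n$ for every $j$. Relay $l$ of the last layer knows the functional
$$\phi_l(y')=\lambda\big(w_l\,\alpha(\theta_l'(y'))\big),\qquad y'\in(\mathcal Y')^n,$$
which depends linearly on the source data.

By Lemma 6, at most $6K\delta Nn$ linear conditions on each source ensure that, for all $l$, we have $\phi_l(y')=\sum_i\Lambda(p_{l,i}\,y_i')$ with $p_{l,i}\in P_\pi^0$. The relay chooses these $p_{l,i}$ as linear functions of $\phi_l$ and sends them.

Destination $j$ learns $\sum_lg_{jl}p_{l,i}$ modulo $\mathbb A^\tau$. Take any $x'$ whose only nonzero entry is $x_j'\in(X_j')^n$. The components of $x_j'$ have nonnegative level, and $\Lambda$ vanishes on $\mathbb A^\tau$. So the destination can compute
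$$\sum_i\Lambda\Big(x'_{j,i}\sum_lg_{jl}p_{l,i}\Big)=\sum_l\phi_l\big((G^Tx')_l\big)=\lambda\big(\alpha(\tilde x')^TGFH\alpha(\tilde x)\big)=\sum_{q=1}^KB_q(\tilde x_q,\tilde x_q'), \tag{7}$$
where the last step uses (5).

*5) Decoding.* If the last hop is plain, (7) equals $B_j(\tilde x_j,x_j')$. As $x_j'$ varies, this determines $\tilde x_j$. It therefore determines $x_j$, using (6) if the first hop is heavy.

If the last hop is heavy, then $\tilde x=x$. Restrict each source $j\ne k$ to the $B_j$-annihilator of $\psi_j(U_*)^n$, which has dimension $n\dim U_j$. At destination $k$, all terms of (7) with $q\ne k$ now vanish, and $\tilde x'_k$ ranges over $(\tilde X_k')^n$. So $x_k$ is determined. Destination $j\ne k$ learns $B_j(x_j,\cdot)$ on $U_j^n$. This functional vanishes on $\psi_j(U_*)^n$, so $x_j$ is determined by (6).

In every case, a user whose claimed rate is $1-\ell$ receives at least $(\tau-\ell-O(\delta))Nn$ dimensions, with an implied constant that depends only on $K$. Apply Lemma 5, let $\delta\to0$, and then let $\tau\to1$. ∎

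## VI. The Diversity-Multiplexing Tradeoff

### A. Any Number of Relays

**Theorem 1.** For all $J\ge2$ and $L\ge K$,
$$(L-K+1)(1-\rho)\le d(\bar r)\le L(1-\rho).$$
The upper bound also holds for the co-located network.

*Proof.*

*1) Upper Bound:* Let $r_k=\rho$. In either network, the cut around source $k$ limits its rate to $\log(1+\mathrm{SNR}\sum_l|h_{lk}|^2)$. The probability that this is less than $\rho\log\mathrm{SNR}$ is $\doteq\mathrm{SNR}^{-L(1-\rho)}$.

*2) Achievability:* Take a $\kappa$-sequence and any orders. By (1), at most $L-K$ links have depth greater than $\kappa/(L-K+1)$. Discard one relay incident to each such link. Every layer keeps at least $K$ relays, and Proposition 1(a) applies with all $\ell_j=\kappa/(L-K+1)$. Lemma 2 completes the proof. ∎

The lower bound is the DMT of real $L$-antenna relays that use zero forcing. To close the gap, we must handle channels in which fewer than $K$ relays are good and all the others are slightly worse than average.

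### B. The Exact Tradeoff

**Theorem 2.** Suppose that $L\ge9(K-1)$, or that $K=J=2$. Then
$$d(\bar r)=L(1-\rho),$$
and the network has the same DMT as the co-located network.

*Proof.*

*1) Upper Bound:* This is given by Theorem 1. The co-located network can run any scheme of the original one, so only achievability remains.

*2) Achievability:* Theorem 1 covers $K=1$, so let $K\ge2$. Take a $\kappa$-sequence and put $\bar\ell=\kappa/L$. By Lemma 2, we must attain $1-\bar\ell$ for all users. By the separating hyperplane theorem, it suffices to find, for each probability vector $(\omega_1,\dots,\omega_K)$, an attainable vector whose *weighted loss* $\sum_j\omega_j(1-r_j)$ is at most $\bar\ell$.

**Two hops, $L\ge9(K-1)$.** Order the links of each hop relay by relay, and within a relay by user. Let $p_l$ be the largest depth of a link of relay $l$ when that relay is listed first. List first a relay $l^*$ that minimizes $p_l$, and put $p=p_{l^*}$. Depth cannot decrease when predecessors are added. So in this order every relay has a link of depth at least $p$.

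*Case 1: all $\omega_j\le2/3$.* Some set $\mathcal G$ of users has total weight $\omega\in[1/3,2/3]$. Indeed, take one user of weight at least $1/3$ if there is one, and otherwise add users until the weight reaches $1/3$.

Let $x_l$ be the largest depth of a link between relay $l$ and a terminal of a user in $\mathcal G$. Define $y_l$ likewise for the other users. By (1), $\sum_l(x_l+y_l)\le L\bar\ell$. Put $s=9\bar\ell/7$. At least $2K-1$ relays have $x_l+y_l\le s$, since otherwise the sum would exceed
$$(L-2K+2)\,s\ge\tfrac79Ls=L\bar\ell.$$

Each of these relays has $y_l\le(1-\omega)s$ or $x_l\le\omega s$, so $K$ of them satisfy the same alternative. On those $K$ relays, Proposition 1(a) gives $\mathcal G$ and its complement the losses $(s,(1-\omega)s)$ or $(\omega s,s)$. In both cases the weighted loss is
$$\big(1-\omega(1-\omega)\big)s\le\tfrac79s=\bar\ell .$$

*Case 2: $\omega_k>2/3$ for some $k$.* Now let $x_l$ and $y_l$ be the largest depths of the links of relay $l$ in the first and last hop. Let $s$ be the $(2K-3)$th smallest value of $x_l+y_l$ over $l\ne l^*$. Then $s\ge p$, and (1) gives
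$$L\bar\ell\ge(L-2K+3)s+(2K-3)p. \tag{8}$$

If $s\le\bar\ell$, apply Proposition 1(a), with all losses equal to $\bar\ell$, to $l^*$ and $K-1$ of these $2K-3$ relays.

Otherwise, $K-1$ of the $2K-3$ relays have depths at most $s/2$ in one and the same hop. Take them together with $l^*$, and declare the other hop heavy. Apply Proposition 1(b) with $\beta=s$ and $\gamma=\max\{s/2,p\}\le(s+p)/2$. By (8), the weighted loss is at most
$$s-\frac23\cdot\frac{s-p}{2}\le s-\frac{2K-3}{L}(s-p)\le\bar\ell .$$

**Two hops, $K=2$, any $L\ge2$.** Use the notation of Case 2, and let $l\ne l^*$ attain $s$. Apply Proposition 1(b) to $\{l^*,l\}$ with
$$\beta=\max\{x_l,y_l\},\qquad\gamma=\max\{\min\{x_l,y_l\},p\},$$
favoring each user half of the time. By (8), each user loses
$$\frac{\beta+\gamma}{2}\le\frac{s+p}{2}\le\frac{(L-1)s+p}{L}\le\bar\ell .$$

**Three or more hops, $L\ge9(K-1)$.** Order each end hop as above, choosing its first relay by the depths in that hop alone. Order the middle hops arbitrarily. Call a link *deep* if its depth exceeds $\bar\ell$. There are at most $L-1$ deep links.

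Suppose first that, in each end hop, at least $K$ relays have no deep link. Discard the relays that have a deep link in an end hop. Then, for each remaining deep link in turn, discard its endpoint in whichever of its two layers has more survivors. The two layers together always have at least $L+1>2K$ survivors, so no layer falls below $K$. Proposition 1(a) applies with all losses equal to $\bar\ell$.

Otherwise some end hop, which we call heavy, has at least $L-K+1$ deep links. The depths in all other hops then sum to at most $(K-1)\bar\ell$. So at most $3(K-1)$ of their links have depth above $\bar\ell/3$. Since $J\ge3$, each such link has a relay endpoint outside the relay layer of the heavy hop. Discard these endpoints, and keep $K$ survivors in every other relay layer.

Select the relays of the heavy hop by Case 1 or Case 2, counting only the depths in that hop and treating it as the heavy hop in Case 2. All losses assigned there are at least $\bar\ell/3$: they are at least $3\bar\ell/7$ in Case 1 and at least $\bar\ell/2$ in Case 2. The other hops therefore satisfy the hypotheses of Proposition 1, and the weighted loss is again at most $\bar\ell$. ∎

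**Corollary 1.** Under the hypothesis of Theorem 2, the DMT is $L(1-\rho)$ however the $L$ antennas of each layer are grouped into relay terminals.

*Proof.* Such a network can run the schemes of the single-antenna network, and the co-located network can run its schemes. ∎

### C. Discussion

Theorem 2 says that each of the $K$ pairs obtains the DMT it would have with the whole network to itself. For the two-hop network with two pairs and two relays, the tradeoff at equal rates $r$ is $2(1-r)$.

This does not conflict with the negative results of [1], where the destinations hear the sources directly. Our model has no links within a layer or across non-adjacent layers. Also, as in [12], [13] and unlike [1], the sources know the channel. They use this knowledge only to choose their signal sets, and neither the rates nor the power limits depend on the channel. The boxes are very large, so the result concerns exponents and not performance at moderate SNR.

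We have not determined the exact DMT for $K\le L<9(K-1)$, except when $K=J=2$. In that range Theorem 1 leaves a gap of $(K-1)(1-\rho)$.

## VII. Conclusion

We found the DMT of layered networks with any number of source-destination pairs and hops, provided each layer has at least $9(K-1)$ single-antenna relays. It equals the cut-set bound, so in these networks a virtual MIMO relay is as good as a real one at every multiplexing gain. Whether $K$ relays per layer always suffice remains open.

## Appendix A: Proof of Lemma 4

For $a\ge0$ define
$$\nu_e(a)=\sup\,\{v(f)-v(q)\},$$
where $f\in\mathbb Q[z_1,\dots,z_e]$ ranges over the polynomials of degree $a$ in $z_e$, and $q$ is the leading coefficient of $f$ in $z_e$. Such extremal polynomials recall MacLane's key polynomials [21]. We have $\nu_e(0)=0$, and $f=z_e^a$ shows that $\nu_e(a)\ge0$. Differentiating and using (2) gives
$$\nu_e(a+1)\le\nu_e(a)+b_e. \tag{9}$$

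Give the monomial $\pi^i\prod_ez_e^{a_e}$ the weight $i\varepsilon+\sum_e\nu_e(a_e)$. Let $\mathcal B_t$ be the span of the monomials of weight less than $t$, and define
$$E[s,t)=P_\pi^s\cap\mathcal B_t,\qquad E^+[s,t)=(P_\pi^+)^s\cap\mathcal B_t .$$

Take leading coefficients of a nonzero polynomial $f$ successively, from the last variable to the first. This produces a monomial $\prod z_e^{a_e}$ of $f$ with $v(f)\le\sum_e\nu_e(a_e)$. So nonzero elements of $\mathcal B_t$ have level less than $t$. This proves property 1, and with (3) it shows that the spaces are finite-dimensional. Property 2 follows from (9) and $v(z_e)\ge0$.

We prove property 3, together with the bound on $\dim P^+$, by induction on the number of variables. We do so for every $\delta\in(0,1)$ and for windows of length at most any given $C$. With no variables, $P=\mathbb Q$ and the claim holds for $\varepsilon\le\delta$.

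Let $z$ be the last variable and $\nu$ its function. Fix $D\ge4/\delta$. For each $a<D$ choose $f_a$ of degree $a$ in $z$, with leading coefficient $q_a$, such that
$$\mu_a:=v(f_a)-v(q_a)\ge\max\{0,\ \nu(a)-\delta/2\}.$$
Let $A$ exceed all the $v(f_a)$ and $\nu(a)$.

Apply the induction hypothesis with window length $C+A$ and a small $\delta'\le\delta/4$. This gives a box $P_0$ in the earlier variables, with spaces $E_0$. Put
$$P=\bigoplus_{a<D}z^aP_0,\qquad N_0=\dim P_0/\varepsilon.$$
Then $\dim P^+\le(1+\delta/4)^2\dim P\le(1+\delta)\dim P$. Below, implied constants depend on $A$ and the $f_a$, but not on $P_0$, $s$ or $t$.

Shorten each side of $P_0$ by the largest total degree of the $f_a$, and call the resulting box $P_1$. The reciprocals of the sides of $P_0$ sum to at most $\delta'$, so $\dim P_1\ge(1-O(\delta'))\dim P_0$.

Consider
$$X=\bigoplus_{a<D}z^a(P_0)_\pi^{s-A},\qquad W=\bigoplus_{a<D}z^aE_0[s-A,\ t-\nu(a)).$$
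We have $W\subseteq X\cap\mathcal B_t$, so $W^s\subseteq E[s,t)$. By induction,
$$\dim W\ge\sum_{a<D}\big(t-s+A-\nu(a)-\delta'\big)N_0. \tag{10}$$

It remains to bound $\dim(X/X^s)$. Let $I_a$ be the space of coefficients of $z^a$ in those elements of $X^s$ that have degree at most $a$ in $z$. Filtering by degree gives
$$\dim(X/X^s)=\sum_{a<D}\dim\big((P_0)_\pi^{s-A}/I_a\big).$$
The space $I_a$ contains $(P_0)_\pi^s$. It also contains $q_ag$ for every $g\in(P_1)_\pi^{s-v(f_a)}$, because $f_ag\in X^s$. By (3), these elements $q_ag$ span at least $(\mu_a-\varepsilon)\dim P_1/\varepsilon$ dimensions modulo level $s$. Using (3) once more,
$$\dim(X/X^s)\le\sum_{a<D}\big(A-\mu_a+O(\delta'+\varepsilon)\big)N_0. \tag{11}$$

Subtracting (11) from (10) gives
$$\dim E[s,t)\ge\dim W-\dim(X/X^s)\ge\big(t-s-\delta/2-O(\delta'+\varepsilon)\big)DN_0 .$$
Since $DN_0=\dim P/\varepsilon$, taking $\delta'$ and then $\varepsilon$ small completes the induction. ∎

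## Appendix B: Proof of Lemma 5

Fix a large integer $Q$ and let $M=\lfloor\tau\log\mathrm{SNR}/(N\log Q)\rfloor$. We run $M$ copies of the linear scheme, each with source data in $\{0,\dots,Q-1\}^{k_j}$. One use of a Gaussian hop will carry one use of the deterministic hop for all $M$ copies. For fixed $Q$, only finitely many elements of $\mathbb A$ occur as inputs, outputs or differences of outputs. All $o(1)$ terms below are therefore uniform.

A node whose inputs are $x_c=\sum_if_{c,i}\pi^i$, $c=1,\dots,M$, transmits
$$\sigma^{-1}\sum_{c,i}u_{c,i}\,\mathrm{SNR}^{-i\varepsilon/2}f_{c,i}(h). \tag{12}$$
The multipliers $u_{c,i}$ lie in the unit disc and are common to all transmitters of the hop. The inputs have nonnegative level, so some $\sigma=\mathrm{SNR}^{o(1)}$, not depending on the multipliers, keeps (12) in the unit disc. The noiseless received signal is $\sqrt{\mathrm{SNR}}$ times (12), evaluated on the formal outputs $y_1,\dots,y_M\in(P_\pi^+)^0$.

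Choose the multipliers independently and uniformly, as in the standard proof of projection theorems [22]. At one receiver, consider a difference $(e_1,\dots,e_M)$ of two possible formal outputs, with $t=\min_cv(e_c)<\tau$. The level $t$ takes finitely many values. Group these differences into classes modulo $\mathbb A^1$. Members of one class give received signals within $\mathrm{SNR}^{o(1)}$ of each other.

Each $e_c$ is a fixed linear function of an integer vector with entries less than $Q$ in absolute value. By (3), its class lies in a space of dimension at most $(1+\delta)(1-t+\varepsilon)N$. So, for a constant $C$ independent of $Q$, the number of classes of level $t$ is at most
$$(CQ)^{M(1+\delta)(1-t+\varepsilon)N}\le\mathrm{SNR}^{(1-\eta)(1-t)}.$$
Here $\eta>0$ if $Q$ is large, by (4).

Fix one member of each class. In its received signal, some multiplier has a coefficient of squared modulus $\mathrm{SNR}^{1-t+o(1)}$. Put $\eta'=\eta(1-\tau)/2$. Conditioning on the other multipliers, the probability that this signal has squared modulus at most $\mathrm{SNR}^{\eta'}$ is at most $\mathrm{SNR}^{\eta'-(1-t)+o(1)}$. The union bound over classes, levels and receivers is at most $\mathrm{SNR}^{-\eta'+o(1)}$, which tends to zero.

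So there are multipliers for which any two outputs that differ modulo $\mathbb A^\tau$ are received at a distance tending to infinity. Minimum-distance decoding then gives each node its deterministic observations with error probability tending to zero. A relay whose computed input is not one of its possible inputs stays silent, so the power constraint always holds.

By a union bound over the nodes and the $n$ uses, all destinations recover their data with probability tending to one. Pipelining the hops gives each pair a memoryless channel, used once per $n$ time steps. With independent uniform data, Fano's inequality shows that its mutual information is at least $(1-o(1))Mk_j\log Q-1$. Outer codes therefore achieve the rates $(\tau k_j/(nN)-o(1))\log\mathrm{SNR}$. ∎

## Appendix C: Proof of Lemma 6

Let $q$ be the largest integer with $(q+\frac12)\varepsilon\le\tau$. For $1\le i\le q-1$, let $C_i$ be the span of those elements $\pi^jf$, with $f$ in an adapted basis of $P$, whose level is within $\varepsilon/10$ of $i\varepsilon$. By the choice of $\varepsilon$, we have $\dim C_i=\dim P$ and $C_i\subset P_\pi^0$. A product of nonzero elements of $C_i$ and $C_{i'}$ has level within $\varepsilon/5$ of $(i+i')\varepsilon$.

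By Lemma 3(a), there is a functional $\Lambda$ that vanishes on $\mathbb A^{(q+1/2)\varepsilon}\supseteq\mathbb A^\tau$ and pairs each $C_i$ nondegenerately with $C_{q-i}$. It pairs $C_i$ with $C_{i'}$ to zero when $i+i'>q$. The pairing on $\bigoplus_iC_i$ is thus block triangular with invertible diagonal blocks. Its rank is $(q-1)\dim P\ge(\tau-3\varepsilon)N$.

By (3), $\dim\mathcal Y\le(1+\delta)(\tau+\varepsilon)N$. Since $\varepsilon\le\delta<1$, the difference is at most $6\delta N$. ∎

## References

[1] M. Yuksel and E. Erkip, "Multi-antenna cooperative wireless systems: A diversity-multiplexing tradeoff perspective," *IEEE Trans. Inf. Theory*, 2007.

[2] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, 2003.

[3] J. N. Laneman, D. N. C. Tse, and G. W. Wornell, "Cooperative diversity in wireless networks: Efficient protocols and outage behavior," *IEEE Trans. Inf. Theory*, 2004.

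[4] A. Høst-Madsen and A. Nosratinia, "The multiplexing gain of wireless networks," in *Proc. IEEE ISIT*, 2005.

[5] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[6] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, 2011.

[7] S. Karmakar and M. K. Varanasi, "The diversity multiplexing tradeoff of the MIMO half-duplex relay channel," arXiv:1106.6323.

[8] E. Akuiyibo and O. Lévêque, "Diversity-multiplexing tradeoff for the slow fading interference channel," in *Proc. Int. Zurich Seminar on Communications*, 2008.

[9] D. Zahavi, L. Zhang, I. Maric, R. Dabora, A. J. Goldsmith, and S. Cui, "Diversity-multiplexing tradeoff for the interference channel with a relay," arXiv:1412.4514.

[10] K. Sreeram, S. Birenjith, and P. V. Kumar, "Multi-hop cooperative wireless networks: Diversity multiplexing tradeoff and optimal code design," arXiv:0802.1888.

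[11] B. Rankov and A. Wittneben, "Spectral efficient protocols for half-duplex fading relay channels," *IEEE J. Sel. Areas Commun.*, 2007.

[12] T. Gou, S. A. Jafar, S.-W. Jeon, and S.-Y. Chung, "Aligned interference neutralization and the degrees of freedom of the 2×2×2 interference channel," arXiv:1012.2350.

[13] I. Shomorony and A. S. Avestimehr, "Degrees of freedom of two-hop wireless networks: 'Everyone gets the entire cake'," arXiv:1210.2143.

[14] U. Niesen and M. A. Maddah-Ali, "Interference alignment: From degrees-of-freedom to constant-gap capacity approximations," arXiv:1112.4879.

[15] O. Ordentlich, U. Erez, and B. Nazer, "The approximate sum capacity of the symmetric Gaussian K-user interference channel," arXiv:1206.0197.

[16] C. Wang, T. Gou, and S. A. Jafar, "Multiple unicast capacity of 2-source 2-sink networks," arXiv:1104.0954.

[17] V. R. Cadambe and S. A. Jafar, "Interference alignment and the degrees of freedom for the K user interference channel," arXiv:0707.0323.

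[18] A. S. Motahari, S. Oveis Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, 2014.

[19] U. Niesen and P. Whiting, "The degrees of freedom of compute-and-forward," *IEEE Trans. Inf. Theory*, 2012.

[20] M. Brešar and P. Šemrl, "On locally linearly dependent operators and derivations," *Trans. Amer. Math. Soc.*, 1999.

[21] S. MacLane, "A construction for absolute values in polynomial rings," *Trans. Amer. Math. Soc.*, 1936.

[22] R. Kaufman, "On Hausdorff dimension of projections," *Mathematika*, 1968.
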